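# How long can an imperfect aperiodic superlattice keep its bandwidth?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the mean total bandwidth of Fibonacci and Thue–Morse superlattices with $N$ wells whose thicknesses fluctuate with relative amplitude $W$. For Fibonacci order we prove a two-sided law, uniform in $N$ and in small $W$. Each subband of the perfect system contributes its own width, damped exponentially over a length computed from the perfect transfer matrices. All these lengths are $O(W^{-\nu})$, with an explicit $\nu<2$. For Thue–Morse order the damping length is of order $W^{-2}$, the largest that any sequence allows. The numerical law $S\propto N^{-\beta}e^{-2W^2N}$ therefore fails for Fibonacci superlattices at weak disorder, and the two kinds of order are not asymptotically equivalent.

## I. Introduction

Aperiodic superlattices have been grown for four decades [1], largely because their ideal electronic spectra are Cantor sets [2,3]. A real sample has finitely many layers, each slightly too thick or too thin. A convenient measure of what remains of the ideal spectrum is the equivalent bandwidth $S$, the total length of the allowed energy intervals.

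Maciá and Domínguez-Adame [4] computed $S$ for wells with random thickness errors of relative size $W$. For Fibonacci order they fitted
$$S=S_0N^{-\beta}e^{-\alpha N},\qquad \alpha\sim2W^2, \tag{1}$$
and inferred a threshold length of order $W^{-2}$. They also found nearly the same asymptotic bandwidth for Thue–Morse order.

Later work has followed two lines. In the first, disordered Fibonacci chains were studied numerically and by approximate renormalization [5,6]. In particular, Jagannathan, Jeena and Tarzia found that participation ratios in a hopping model scale with state-dependent exponents, often below 2. In the second, rigorous results were obtained at fixed disorder as $N\to\infty$. Products of non-identically distributed random matrices grow exponentially [7,8], and Haeming [9] proved that the bandwidths for independent, identically distributed potentials decay almost surely at the Lyapunov rate. These results do not control the mean bandwidth jointly in $N$ and $W$, and to our knowledge no such estimate is available.

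Two questions thus remain. Which law replaces the fit (1)? Does the type of long-range order affect the threshold length? We answer the first with matching upper and lower bounds, valid before, during and after the crossover. They give a necessary and sufficient condition for the bandwidth to survive. The answer to the second is yes: the two thresholds differ by a power of $W$.

## II. Model

We adopt the one-band model of Ref. [4]. In units $\hbar^2/2=1$, the envelope function solves $-(\psi'/m^*)'+\mathcal U\psi=E\psi$. Here $(m^*,\mathcal U)=(m_w,0)$ in the wells and $(m_b,V)$ in the barriers.

Cell $n$ is a well of thickness $a_n(1+W\epsilon_n)$, with $a_n\in\{a,a'\}$, followed by a barrier of thickness $b$. The $\epsilon_n$ are independent and identically distributed, symmetric, of positive variance, and bounded by $1/2$. This covers the uniform law of Ref. [4] as well as discrete monolayer steps.

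Put $p=\sqrt{m_wE}$, $\kappa=\sqrt{m_b(V-E)}$ and
$$X=\frac1p\begin{pmatrix}0&m_w\\-E&0\end{pmatrix},\qquad B=\exp\left[b\begin{pmatrix}0&m_b\\V-E&0\end{pmatrix}\right].$$
Then $X^2=-1$, and $B$ is hyperbolic for $0<E<V$. The vector $u=(\psi,\psi'/m^*)$ crosses a perfect or an imperfect cell by the matrix
$$A_n=Be^{pa_nX},\qquad \tilde A_n=A_ne^{\theta_nX},\qquad\theta_n=pa_nW\epsilon_n .$$
A tilde always marks the imperfect system. With $T_n=A_n\cdots A_1$ and a compact interval $J\subset(0,V)$, the mean equivalent bandwidth is
$$S(N,W)=\mathbb E\,|\tilde\Sigma\cap J|,\qquad \tilde\Sigma=\{E:|\operatorname{tr}\tilde T_N(E)|\le2\}.$$

The Fibonacci words are $w_0=a'$, $w_1=a$, $w_{j+1}=w_jw_{j-1}$. Their lengths satisfy $F_j\asymp\tau^j$, where $\tau$ is the golden mean. The Thue–Morse words are generated by $a\to aa'$, $a'\to a'a$.

We make two assumptions.

1. The contrast satisfies $0<|a-a'|\sqrt{m_wV}<\pi$, as it does in Ref. [4].
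2. The window $J$ isolates a miniband. That is, for all large orders the perfect spectrum meets $J$ and stays at distance at least $d_0>0$ from its ends.

We take $d_0$ small enough that the closed $d_0$-neighbourhood of $J$ lies in $(0,V)$. Positive constants $c,C$ may change from line to line, but never depend on $N$, $W$ or $E$. The symbol $\asymp$ means equality up to such constants.

Write $u=|u|(\sin\phi,\cos\phi)$. Following $\phi$ continuously through a piece of the sample defines an increasing map $f$ of $\mathbb R$, with $f(\phi+\pi)=f(\phi)+\pi$. The rotation number $\vartheta=\lim f^n(\phi)/n$ of a full period is monotone in $f$.

By Floquet theory [10], $\vartheta(E)$ is continuous and nondecreasing. It is a constant multiple of $\pi$ in each gap. It grows by $\pi$ across each subband $\Delta$, where $\operatorname{tr}T_N=2\cos\vartheta$. The centre $E_\Delta$ of a subband is the zero of the trace in it. With $\omega(u,v)=u_1v_2-u_2v_1$, the Wronskian identity gives
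$$\omega(\partial_ET_Nv,T_Nv)=\int\psi^2\asymp\sum_{n<N}|T_nv|^2. \tag{2}$$
Dividing by $|T_Nv|^2$ gives $\partial_Ef$.

A *frame* is a matrix $h\in SL_2(\mathbb R)$. Let $[U]=\frac12\operatorname{tr}U^TU\asymp\|U\|^2$. For a word $w$ with partial transfer matrices $U_0=1,U_1,\dots,U_l$, define
$$\rho(w)=\min_h\sum_{n<l}[U_nh],\qquad\sigma(w)=\min_h\sum_{n<l}[U_nh]^2.$$
Both are superadditive under concatenation, and $\sigma\ge\rho^2/l$. The arithmetic–geometric mean inequality and the expansion of a $2\times2$ determinant give
$$\rho^2=\det\sum_{n<l}U_n^TU_n=\sum_{n,n'<l}[U_nU_{n'}^{-1}]. \tag{3}$$

Inside a subband, use a frame in which $T_N$ is a rotation. Differentiating the trace shows that $\vartheta'$ is the angular mean of the form (2). Hence
$$\vartheta'\ge c\,\rho(\text{period}). \tag{4}$$
Relations (2)–(4) also hold with tildes. Similar relations between traces and transfer matrices are used in Ref. [11].

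Finally, we define the damping length, which involves only the perfect lattice:
$$\ell(E,W)=\sup\{l:\ W^2\sigma(\text{first $l$ cells})\le1\}.$$

## III. Results and discussions

We begin with Fibonacci order. Let $M_j$ be the transfer matrix of $w_j$, so that $M_{j+1}=M_{j-1}M_j$. The trace of the group commutator of $M_j$ and $M_{j-1}$ does not depend on $j$ [12]. Call it $2+4I$. For any unimodular pair it equals $2-\det(MM'-M'M)$, and evaluation at $j=1$ gives
$$I(E)=\left(\frac{m_bE+m_w(V-E)}{2p\kappa}\right)^2\sinh^2(\kappa b)\,\sin^2\big(p(a-a')\big).$$
Thus $I_0=\min_JI>0$. Let $\lambda$ be the positive root of
$$\lambda^4=\lambda\sqrt{3+6\sqrt{1+I_0}}+2 .$$
Since $\tau^4=3\tau+2$, we have $\lambda>\tau$. Set
$$\beta_*=\frac{\ln\lambda}{\ln\tau}-1>0,\qquad\nu=\frac2{1+2\beta_*}<2.$$

**Theorem 1.** *There are $W_0>0$ and $k_0$ such that, for $0\le W\le W_0$ and $N=F_k$ with $k\ge k_0$,*
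$$c\sum_\Delta|\Delta|\,e^{-CN/\ell_\Delta}\le S(N,W)\le C\sum_\Delta|\Delta|\,e^{-cN/\ell_\Delta}. \tag{5}$$
*The sums run over the subbands of the perfect system in $J$, and $\ell_\Delta=\ell(E_\Delta,W)$. Moreover, $\ell_\Delta\le CW^{-\nu}$ and*
$$S(N,W)\le CN^{-\beta_*}\exp(-cW^\nu N). \tag{6}$$

The first five lemmas below hold for any sequence of wells. Throughout, $W\le W_0$.

**Accumulated errors.** Fix a word and a frame, and write $\tilde U_nh=U_nhg_n$. Then
$$g_n=e^{\theta_nX_n}g_{n-1},\qquad X_n=(U_{n-1}h)^{-1}X(U_{n-1}h).$$

**Lemma 1.** *If $s^2=W^2\sum_{n<l}\|U_nh\|^4\le1$, then for each $q\ge2$*
$$\Big\|\max_n\|g_n-1\|\Big\|_{L^q}\le C_qs,\qquad\Big\|g_l-1-\sum_n\theta_nX_n\Big\|_{L^2}\le Cs^2 .$$

*Proof.* We have $e^{\theta_nX_n}=\cos\theta_n\,(1+\tan\theta_n\,X_n)$. Products of the cosines are $1+O(lW^2)=1+O(s^2)$. The ordered product $\gamma_n$ of the remaining factors is a martingale, because the $\theta_n$ are symmetric. The Burkholder–Davis–Gundy and Minkowski inequalities give
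$$\Big\|\max_{i\le n}\|\gamma_i-1\|\Big\|_{L^q}^2\le C_qW^2\sum_{i\le n}\|X_i\|^2\|\gamma_{i-1}\|_{L^q}^2 .$$
Gronwall's inequality yields the first claim. For the second, write
$$\gamma_l-1-\sum\theta_nX_n=\sum\tan\theta_n\,X_n(\gamma_{n-1}-1)+\sum(\tan\theta_n-\theta_n)X_n .$$
Each sum has orthogonal terms and $L^2$ norm at most $Cs^2$. ∎

**Loss of coherence.** We use the unitary representation on even functions on the circle,
$$(\Pi(g)\Psi)(v)=|g^{-1}v|^{-1}\Psi(g^{-1}v/|g^{-1}v|).$$
Its use to prove exponential growth is classical [13,7]. What we need is its quantitative dependence on $W$ and on the word.

Put $\Gamma(w)=\|\mathbb E\,\Pi(\tilde U_l)\|\le1$. By independence, $\Gamma$ is submultiplicative. Since $\langle\Pi(g)1,1\rangle\ge\|g\|^{-1}$, in every frame
$$\mathbb E\,\|h^{-1}\tilde U_lh\|^{-1}\le\Gamma(w). \tag{7}$$

**Lemma 2.** *For words of at least two cells, $\Gamma(w)\le\exp\big(-c\min\{1,W^2\sigma(w)\}\big)$.*

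*Proof.* Adding a cell multiplies $\sigma$ by a bounded factor. By passing to a prefix, we may therefore assume that $W^2\sigma(w)$ is below a small constant.

The quadratic form $q_n(v)=\omega(X_nv,v)$ is positive and has determinant one. On the circle it reads
$$q_n=y_n+z_ne^{2i\phi}+\bar z_ne^{-2i\phi},\qquad y_n^2=1+4|z_n|^2,\qquad y_n\asymp[U_{n-1}h].$$
Choose $h$ to minimize $Y=\sum y_n^2$. Then $Y\asymp\sigma(w)$ and $s^2\asymp W^2Y$. Stationarity in $h$ gives $\sum y_nz_n=0$.

The quantity $\frac12\operatorname{tr}(q_n^{-1}q_{n+1})$ does not depend on the frame or on the well thickness. It is at least $1+c$, because the hyperbolic matrix $B$ preserves no definite form. Thus $|z_n|+|z_{n+1}|\ge c$, and so $\|z\|_2^2\ge cY$.

Let $\Psi$ be a unit vector and $\mu$ the probability measure with density $|\Psi|^2$. Define
$$\mu_r=\int e^{2ir\phi}d\mu,\qquad u^{(r)}_n=\int q_ne^{2ir\phi}d\mu=y_n\mu_r+z_n\mu_{r+1}+\bar z_n\mu_{r-1}.$$
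Then $\sum_ny_nu_n^{(r)}=Y\mu_r$, so $\sqrt Y|\mu_r|\le\|u^{(r)}\|_2$. Since $\bar z_n=u_n^{(1)}-y_n\mu_1-z_n\mu_2$, it follows that
$$c\sqrt Y\le\|z\|_2\le2\|u^{(1)}\|_2+\tfrac12\|u^{(2)}\|_2 .$$
Hence $\|u^{(r)}\|_2\ge c\sqrt Y$ for some $r\in\{1,2\}$.

For this $r$, let $Z=\langle e^{2ir\phi}\Pi(g_l)\Psi,\Pi(g_l)\Psi\rangle$. This is the integral of $e^{2ir\phi}$ against the image of $\mu$ under $g_l$. A matrix $g$ shifts the angle of a unit vector $v$ by $\omega((g-1)v,v)+O(\|g-1\|^2)$. Lemma 1 therefore gives
$$Z=\mu_r+2ir\sum\theta_nu_n^{(r)}+O_{L^2}(s^2),\qquad \sqrt{\operatorname{Var}Z}\ge cs-Cs^2\ge cs/2 .$$

On the other hand, put $\Psi_0=\mathbb E\,\Pi(g_l)\Psi$. Then $Z$ differs from the constant $\langle e^{2ir\phi}\Psi_0,\Psi_0\rangle$ by at most $2\|\Pi(g_l)\Psi-\Psi_0\|$. So $\operatorname{Var}Z\le4(1-\|\Psi_0\|^2)$. This proves $\|\mathbb E\,\Pi(g_l)\|\le1-cs^2$, and that norm equals $\Gamma(w)$ by unitarity. ∎

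**Regular partitions.** Cut the period into $m$ consecutive blocks. Call the partition *regular* at $E$, with parameters $(\rho,\sigma)$ and constant $K$, if there is one frame $h$ such that, for every block and every unit vector $v$,
$$\|h^{-1}U_lh\|\le K,\qquad \frac\rho K\le\sum_{n<l}|U_nhv|^2\le K\rho,\qquad\frac\sigma K\le\sum_{n<l}|U_nhv|^4\le K\sigma. \tag{8}$$
Constants may now depend on $K$. For every $g\in SL_2(\mathbb R)$, (8) implies
$$\sum_{n<l}[U_nhg]\asymp\rho\|g\|^2,\qquad\sum_{n<l}[U_nhg]^2\asymp\sigma\|g\|^4. \tag{9}$$
In particular, $\rho(\text{block})\asymp\rho$ and $\sigma(\text{block})\asymp\sigma$.

By Minkowski's inequality, (8) survives with a larger constant if $U_nh$ is replaced by $U_nhg_n$ with $\max\|g_n-1\|$ small. Changing the energy to $E'$ multiplies each cell matrix by $1+O(|E'-E|)$. It is thus a replacement of this kind, with
$$\max_n\|g_n-1\|\le e^{C\rho|E'-E|}-1. \tag{10}$$

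Call an imperfect block *good* at $E$ if its error matrices satisfy $\max\|g_n-1\|\le\zeta$, where $\zeta$ is a small constant. There is then $\eta>0$ such that perfect blocks and good blocks satisfy (8), with a larger constant, throughout $|E'-E|\le\eta/\rho$. We choose $\eta$ so that $\eta/\rho\le d_0$. On this interval, by (2), the angle maps $f_i$ and $\tilde f_i$ of these blocks in the frame $h$ have energy derivative $\asymp\rho$.

Suppose that $W^2\sigma\le\delta$, with $\delta$ small compared with $\zeta^2$. Blocks are good independently of each other, and Lemma 1 gives, for every $q\ge1$,
$$\mathbb P(\text{a given block is not good})\le\min\{1/2,\ C_q(W^2\sigma)^q\}. \tag{11}$$

Now switch on the errors of a good block continuously, one after another. Since $\|\theta_nX_n\|\le C\sqrt\delta$, the error matrix stays within $C\zeta$ of the identity. Hence $|\tilde f_i(E)-f_i(E)|\le C\zeta$. For any fixed $\xi\in(0,\eta]$, a small enough $\zeta$ therefore ensures that on good blocks
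$$f_i(E-\xi/\rho)<\tilde f_i(E)<f_i(E+\xi/\rho),\qquad \tilde f_i(E-\xi/\rho)<f_i(E)<\tilde f_i(E+\xi/\rho). \tag{12}$$
The constants are chosen in the order $K,\eta,\xi,\zeta,\delta,W_0$. The next three lemmas assume $W^2\sigma\le\delta$.

**Lemma 3.** *Let the partition be regular at a subband centre $E_\Delta\in J$. The imperfect subband containing the rotation number $\vartheta(E_\Delta)$ has expected length in $J$ at least $c\rho^{-1}e^{-Cm}$.*

*Proof.* With probability at least $2^{-m}$, all blocks are good. Apply (12) with $\xi=\eta/2$, and use the monotonicity and continuity of the rotation number. We obtain $E_1$ with
$$|E_1-E_\Delta|\le\eta/2\rho,\qquad \tilde\vartheta(E_1)=\vartheta(E_\Delta).$$
In particular, $\operatorname{tr}\tilde T_N(E_1)=0$. For $|E-E_\Delta|\le\eta/\rho$, each block matrix is bounded in the frame $h$ and has derivative $O(\rho)$. So $|\partial_E\operatorname{tr}\tilde T_N|\le\rho e^{Cm}$. The subband thus contains an interval of length $c\rho^{-1}e^{-Cm}$ around $E_1$. ∎

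**Lemma 4.** *Let the partition be regular at $E_0$, and let $G$ be a measurable subset of $\{|E-E_0|\le\eta/\rho\}$. Suppose that, at each $E\in G$, every run of $r$ consecutive blocks has $\Gamma\le e^{-c_0}$. Then, with constants depending on $c_0$,*
$$\mathbb E\,|\tilde\Sigma\cap G|\le Cm^2\rho^{-1}e^{-cm/r}.$$

*Proof.* The claim is trivial for $m<3$. Fix $E\in G$. Except with probability $Ce^{-cm}$, there is a good block $i$ in the first third and a good block $i'$ in the last third. Let $D_{ii'}$ be the imperfect transfer matrix, in the frame $h$, from the start of block $i$ to the start of block $i'$. Keeping only these two blocks in (3) gives
$$\tilde\rho(\text{period})^2\ge c\rho^2\det(1+D_{ii'}^TD_{ii'})\ge c\rho^2\|D_{ii'}\|^2 .$$

By (7), $\mathbb E\|D_{ii'}\|^{-1}\le Ce^{-c_1m/r}$ for each fixed pair $i,i'$. Put $L=e^{c_1m/2r}$. Markov's inequality and a union bound give
$$\mathbb P\big(\tilde\rho(\text{period})<c\rho L\big)\le Cm^2e^{-cm/r}.$$
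Integrating over $G$ bounds the expected measure of these exceptional energies as claimed.

On the rest of $\tilde\Sigma\cap G$, (4) gives $\tilde\vartheta'\ge c\rho L$. It remains to show that the expected increase of $\tilde\vartheta$ over $|E-E_0|\le\eta/\rho$ is at most $Cm$.

Each block map commutes with translation by $\pi$. The increase is therefore at most
$$\sum_i\Big(\pi+\int\sup_\phi\partial_E\tilde f_i\,dE\Big).$$
By (2) and (8), the integrand is at most $C\rho\max_n\|g_n\|^4$. Its expectation is $O(\rho)$ by Lemma 1, and the interval has length $2\eta/\rho$. ∎

**Lemma 5.** *Let the partition be regular at $E$, and let $[E-\xi/\rho,E+\xi/\rho]$ lie in a gap of the perfect system. Then:*

*(a) $\mathbb P(E\in\tilde\Sigma)\le C_qm(W^2\sigma)^q$ for every $q\ge1$;*

*(b) every run $w$ of $r$ consecutive blocks has $\sigma(w)\ge c\,\sigma e^{cr}$.*

*Proof.* Continue the blocks periodically, and let $f_i^\pm$ be their maps at the two ends of the interval. Both period matrices are hyperbolic, with the same rotation number $\vartheta\in\pi\mathbb Z$. There are therefore orbits
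$$\phi_i^\pm=f_i^\pm(\phi_{i-1}^\pm),\qquad \phi^\pm_{i+m}=\phi_i^\pm+\vartheta,\qquad 0<\phi_0^+-\phi_0^-\le\pi .$$

(a) Suppose that all blocks are good, and let $\tilde f$ be the period map at $E$. By (12), $\tilde f(\phi)-\phi-\vartheta$ is positive at $\phi_0^-$ and negative at $\phi_0^+$. This forces $\tilde T_N$ to be hyperbolic. Now apply (11).

(b) We have $f_i^-+c_1\le f_i\le f_i^+-c_1$ for some $c_1>0$. The differences $d_i=\phi_i^+-\phi_i^-$ are periodic and at least $2c_1$. They are also less than $\pi$, since $d_i\ge\pi$ would make all later ones exceed $\pi$. Moreover,
$$f_i[\phi_{i-1}^-,\phi_{i-1}^+]\subset[\phi_i^-+c_1,\ \phi_i^+-c_1].$$
So the complementary arc, of length $\pi-d_{i-1}$, has an image of length at least $2c_1$. The maps $f_i$ are uniformly Lipschitz, whence $c\le d_i\le\pi-c$.

The directions $\phi_i^\pm$ thus define unimodular bases of bounded norm. In these bases, all entries of each block matrix are at least some $c_2>0$. The product of its two diagonal entries is then at least $1+c_2^2$. For positive matrices this product is supermultiplicative. Hence the matrix $D$ of the first $r-1$ blocks of the run, in the frame $h$, has norm at least $ce^{cr}$.

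Applying (9) to the first and last blocks gives
$$\sigma(w)\ge c\sigma\min_g\big(\|g\|^4+\|Dg\|^4\big)\ge c\sigma\|D\|^2 .\qquad∎$$

**The Fibonacci hierarchy.** Write $\rho_j=\rho(w_j)$ and $\sigma_j=\sigma(w_j)$. For $2\le j\le k$, the word $w_k$ splits into $F_{k-j+1}$ blocks, each equal to $w_j$ or $w_{j-1}$. We call this the partition of level $j$. Since $w_{j+i}$ contains $F_i$ disjoint copies of $w_j$,
$$\sigma_{j+i}\ge F_i\sigma_j. \tag{13}$$

**Lemma 6.** *Let $E\in J$ and $|\operatorname{tr}M_k(E)|\le2$. For $2\le j\le k$ there is a frame in which both $w_j$ and $w_{j-1}$ satisfy (8), with parameters $(\rho_j,\sigma_j)$ and a uniform constant. In particular, $\rho_j\le C\rho_{j-1}$ and $\sigma_j\le C\sigma_{j-1}$.*

*Proof.* For $j\le5$, the frame $h=1$ works at every energy. For larger $j$ we proceed in three steps.

*Bounded traces.* This is the argument of Sütő [2]. The half-traces $t_j$ of $M_j$ obey [12]
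$$t_{j+1}=2t_jt_{j-1}-t_{j-2},\qquad (t_j-t_{j-1}t_{j+1})^2=I+(1-t_{j-1}^2)(1-t_{j+1}^2).$$
The condition
$$|t_j|>1,\qquad|t_{j-1}|>1,\qquad|t_jt_{j-1}|\ge|t_{j-2}|$$
propagates from $j$ to $j+1$. Since $|t_k|\le1$, it fails for all $2\le j\le k$.

Before the first index with $|t_j|\le1$, it follows that $|t_j|<|t_{j-2}|$. After that index, and up to $k$, any $t_j$ of modulus greater than one has both neighbours in $[-1,1]$. Then $|t_j|\le1+\sqrt{1+I}$. Thus $t_0,\dots,t_k$ are uniformly bounded.

*A bounded frame.* Put $i=j-4$, $M=M_i$ and $M'=M_{i-1}$. The matrix $MM'-M'M$ has eigenvalues $\pm2\sqrt I$, and its products with $M$ and $M'$ are traceless. In its eigenbasis, therefore,
$$M=\begin{pmatrix}t_i&x\\y&t_i\end{pmatrix},\qquad M'=\begin{pmatrix}t_{i-1}&x'\\y'&t_{i-1}\end{pmatrix}.$$
The determinants bound $xy$ and $x'y'$. The trace of $MM'$ bounds $xy'+x'y$, while $|xy'-x'y|=2\sqrt I$. So all four products are bounded. A diagonal conjugation achieving $\max(|x|,|x'|)=\max(|y|,|y'|)$ makes all entries bounded. Let $h$ be the resulting frame, and write $\hat M=h^{-1}Mh$.

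*The sums in (8).* We have $w_{j-1}=w_iw_{i-1}w_iw_iw_{i-1}$. Its three copies of $w_i$ follow prefixes with matrices $1$, $M_{i+1}$ and $M_iM_{i+1}$. For unit vectors $e,v$,
$$|e\cdot v|+|e\cdot\hat M_{i+1}v|+|e\cdot\hat M_i\hat M_{i+1}v|\ge c .$$
Indeed, if the left side vanished, the two matrices would share an invariant line, which forces $I=0$. Compactness makes the bound uniform.

Take for $e$ the most expanded direction of $T_nh$, for each $n<F_i$. For $r=2,4$ we obtain
$$\sum_{n<F_{j-1}}|T_nhv|^r\ge c\sum_{n<F_i}\|T_nh\|^r .$$
The reverse inequality holds even with the left sum extended to $n<F_j$. This is because $w_j$ consists of eight blocks, each a prefix of $w_i$, with bounded matrices in the frame $h$. So (8) holds for both words, and (9) identifies the parameters with $\rho_j,\sigma_j$ up to constants. ∎

For perfect tight-binding chains, the shrinking of the subbands is governed by the hyperbolicity of the trace map [14]. Here an elementary bound suffices.

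**Lemma 7.** *For all $E\in J$, we have $\rho_j\ge cF_j^{1+\beta_*}$ and $\sigma_j\ge cF_j^{1+2\beta_*}$.*

*Proof.* Identify $\mathbb R^2$ with $\mathbb C$, and write a unimodular matrix as $Mv=xv+y\bar v$. Then $|x|=\cosh t$, $|y|=\sinh t$ and $[M]=\cosh2t$ for some $t\ge0$.

For a pair $M,M'$ with invariant $I$, the antilinear part of $MM'-M'M$ has coefficient $2i(y'\operatorname{Im}x-y\operatorname{Im}x')$. Consequently
$$4I=-\det(MM'-M'M)\le4\sinh^2(t+t'),$$
and by convexity $[M]+[M']\ge2\sqrt{1+I}$.

Any two of $M_j,M_{j+1},M_{j+2}$ form such a pair. In every frame, then,
$$[\hat M_j]+[\hat M_{j+1}]+[\hat M_{j+2}]\ge3\sqrt{1+I}.$$

Choose the frame in which the matrix $\sum_{n<F_j}(T_nh)^TT_nh$ equals $\rho_j$ times the identity. Apply (3) to $w_{j+3}=w_jw_{j-1}w_jw_jw_{j-1}$. The three copies of $w_j$ together have determinant
$$\rho_j^2\big(3+2[\hat M_j]+2[\hat M_{j+1}]+2[\hat M_{j+2}]\big).$$
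Since $\sqrt{\det}$ is superadditive on positive matrices,
$$\rho_{j+3}\ge\sqrt{3+6\sqrt{1+I_0}}\;\rho_j+2\rho_{j-1}.$$
Induction gives $\rho_j\ge c\lambda^j$. Finally, $\sigma_j\ge\rho_j^2/F_j$. ∎

**Proof of Theorem 1.** Fix a perfect subband $\Delta\subset J$. Starting from any of its points, move by $\eta/\rho_k$, evaluated at that point. By Lemma 6, (9) and (10), all $\rho_j,\sigma_j$ with $j\le k$ change by a bounded factor during this step. By (4), $\vartheta$ changes by at least $c$ unless the step leaves $\Delta$. A bounded number of steps therefore crosses $\Delta$.

So $\rho_j$ and $\sigma_j$ are constant on $\Delta$ up to bounded factors, and from now on we evaluate them at $E_\Delta$. The same steps show $|\Delta|\le C/\rho_k$. Lemma 3, with $W=0$ and $m=1$, gives the converse. Hence
$$|\Delta|\asymp1/\rho_k. \tag{14}$$

Let $j_\Delta$ be the largest $j\le k$ with $W^2\sigma_j\le\delta$, and put $u=k-j_\Delta$. For small $W_0$ we have $j_\Delta\ge3$. If $u=0$, then $\ell_\Delta\ge N$. Otherwise (13) gives $\ell_\Delta\asymp F_{j_\Delta}$. In both cases
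$$\tau^u\asymp1+N/\ell_\Delta. \tag{15}$$

*Lower bound.* Apply Lemma 3 to the partition of level $j_\Delta$. It has $m\asymp\tau^u$ blocks, and $1/\rho_{j_\Delta}\ge c|\Delta|$. Different centres have different rotation numbers, so they yield different imperfect subbands. Summing over $\Delta$ proves the left inequality in (5).

*Upper bound.* Assign each $E\in J$ to a nearest subband $\Delta\subset J$, and let $d$ be its distance from $\Delta$. Let $j$ be the largest integer in $[2,j_\Delta]$ with $d\le\eta/2\rho_j$, or $j=2$ if there is none. This divides $J$ into sets $G_{\Delta,j}$.

Each $G_{\Delta,j}$ is covered by a bounded number of intervals of radius $\eta/\rho_j$ on which the partition of level $j$ is regular. For $j>2$ we take their centres in $\Delta$ and use (14). For $j=2$ any centres will do.

Put $i=j_\Delta-j$. The number of blocks is $m\asymp\tau^{i+u}$, and Lemma 6 gives
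$$1/\rho_j\le C^{i+u+1}|\Delta| .$$
If $i\ge1$, then $d>\eta/2\rho_{j+1}\ge c/\rho_j$. Subbands outside $J$ are at least $d_0$ away. So Lemma 5 applies at every point of $G_{\Delta,j}$, with a fixed $\xi$.

Suppose first that $u=0$. The set with $i=0$ has measure at most $C|\Delta|$. For $i\ge1$, (13) gives $W^2\sigma_j\le C\tau^{-i}$, and Lemma 5(a) yields
$$\mathbb E\,|\tilde\Sigma\cap G_{\Delta,j}|\le C_q\,C^{i}\tau^{i-qi}|\Delta| .$$
For a large fixed $q$, the sum over $i$ is at most $C|\Delta|$.

Suppose next that $u\ge1$. Then $W^2\sigma_j\ge\delta C^{-i-1}$. Every run $w$ of $r=\lceil C(1+i)\rceil$ blocks therefore has $W^2\sigma(w)\ge c$. This follows from (9) if $i=0$, and from Lemma 5(b) if $i\ge1$. Lemmas 2 and 4 now give
$$\mathbb E\,|\tilde\Sigma\cap G_{\Delta,j}|\le C^{i+u+1}|\Delta|\exp\left(-\frac{c\,\tau^{i+u}}{1+i}\right).$$
Since $\tau^{i+u}/(1+i)\ge c(\tau^u+\tau^{i/2})$, the sum over $i$ is at most $C|\Delta|e^{-c\tau^u}$. Together with (15), this proves the right inequality in (5).

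*The explicit bound.* Lemma 7 gives $\ell_\Delta\le CW^{-\nu}$. With (14), it also gives $|\Delta|\le CN^{-1-\beta_*}$. Each cell advances $\phi$ by a bounded amount, so $J$ contains at most $CN$ subbands. Inequality (6) follows. ∎

Two consequences deserve comment. First, Lemma 6 and (14) give $|\Delta|\ge N^{-C}$. Hence, up to terms of order $\ln N$, the quantity $-\ln S$ is comparable to $N/\max_\Delta\ell_\Delta$. The rate $\alpha$ is set by the most robust subband and is at least $cW^\nu$. At weak disorder this exceeds the fitted rate $2W^2$ by a diverging factor.

Second, the theorem decides when the bandwidth survives. For any nonzero real solution at $E_\Delta$, define the inverse participation ratio
$$\mathcal P_\Delta=\frac{\sum_{n<N}|T_nv|^4}{\big(\sum_{n<N}|T_nv|^2\big)^2}.$$

**Corollary.** *Along any sequence of pairs $(N,W)$ as in Theorem 1, $S(N,W)/S(N,0)\to0$ if and only if, for every fixed $R$, the subbands satisfying*
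$$W\sqrt{\mathcal P_\Delta}\le R\,|\Delta|$$
*carry a vanishing fraction of $S(N,0)$.*

*Proof.* By Lemma 6 with $j=k$, $\mathcal P_\Delta\asymp\sigma_k/\rho_k^2$. So (14) gives $W^2\mathcal P_\Delta/|\Delta|^2\asymp W^2\sigma_k$. This is bounded when $u=0$, and lies between $c\tau^u$ and $C^u$ when $u\ge1$. By (15), it is bounded exactly when $N/\ell_\Delta$ is. Now divide (5) by $S(N,0)=\sum|\Delta|$. ∎

The criterion compares the first-order random shift of a level with its sensitivity to boundary conditions, in the spirit of Edwards and Thouless [15].

We turn now to Thue–Morse order.

**Theorem 2.** *For $W\le W_0$ and every sequence of wells $a,a'$,*
$$S(N,W)\le Ce^{-cW^2N}.$$
*For the Thue–Morse superlattice with $N=2^k$ and $k\ge k_0$,*
$$S(N,W)\ge c\,2^{-\sqrt{2\log_2N}}\,e^{-CW^2N}.$$

*Proof of the upper bound.* We may assume that $N$ is large. Apply Lemma 2 to pairs of cells. By (7),
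$$\mathbb E\,\|\tilde T_n\tilde T_{n'}^{-1}\|^{-1}\le Ce^{-c_1W^2N}\qquad\text{for } n'\le N/3,\quad 2N/3\le n<N .$$
By (3) and the power mean inequality, $N/\tilde\rho$ is at most $C$ times the average of these inverse norms.

Put $L=e^{c_1W^2N/2}$. Then $\mathbb P(\tilde\rho<NL)\le C/L$ at each energy. On the remaining part of $\tilde\Sigma\cap J$, (4) gives $\tilde\vartheta'\ge cNL$, while $\tilde\vartheta$ increases by at most $CN$ over $J$. Thus $S\le C/L$.

*Proof of the lower bound.* We use the latticelike energies of Refs. [16], together with a commutator cancellation known from Thue–Morse driving [17]. The matrices of the two words of order $j$ obey
$$P_{j+1}=P_j'P_j,\qquad P'_{j+1}=P_jP_j',$$
and their traces agree for $j\ge1$. Fix a large $j$ and a subband centre $E_*\in J$ of that order. There $P_j^2=P_j'^2=-1$, so $P_{j_1}=P'_{j_1}=1$ with $j_1=j+2$. At $E_*$, the transfer matrix of every piece of a longer word is consequently bounded.

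Let $n=\lceil\sqrt{2\log_2N}\rceil$ and $|E-E_*|\le\eta2^{-n}$, with $\eta$ small. By (10), for $0\le i\le n$, both matrices of order $j_1+i$ are within $2^{i-n-1}$ of the identity, and their partial products are bounded.

Put $D_i=\|P_{j_1+i}-P'_{j_1+i}\|$. The identity
$$P'P-PP'=(P'-P)(P-1)-(P-1)(P'-P)$$
gives $D_{i+1}\le2^{i-n}D_i$. Hence $D_n\le2^{-n(n+1)/2}\le1/N$.

Let $P=P_{j_1+n}(E)$, with $E\ne E_*$. By (2), $P$ turns every vector in the same sense, through a small angle comparable to $2^n|E-E_*|$. So
$$|\omega(Pv,v)|\asymp2^n|E-E_*|\,|v|^2 .$$
This quadratic form is invariant under $P$. Thus $P$ is an isometry of a norm uniformly equivalent to the Euclidean one. Any product of at most $N$ factors $P$ and $P'_{j_1+n}$ then has norm at most $C(1+C/N)^N\le C$.

It follows that all pieces of the period have bounded transfer matrices throughout $|E-E_*|\le\eta2^{-n}$. By (2), $\partial_Ef\asymp N$ on this interval. It therefore contains at least $cN2^{-n}$ subband centres.

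At each of them, cut the period into blocks with lengths between $l$ and $2l$, where $l=\min\{N,\lfloor\delta/W^2\rfloor\}$. This partition is regular with $h=1$ and $\rho=\sigma=l$, and it has $m\le1+CW^2N$ blocks. By Lemma 3, each centre contributes at least $cN^{-1}e^{-CW^2N}$ to $S$. Summing completes the proof. ∎

The contrast is clearest at $N\asymp W^{-2}$. As $W\to0$, the Thue–Morse superlattice keeps a mean bandwidth $W^{o(1)}$. That of the Fibonacci superlattice has already fallen below $C\exp(-cW^{-(2-\nu)})$.

## IV. Conclusions

For weak thickness fluctuations, the mean bandwidth of a Fibonacci superlattice is given by (5) at every length, up to constants in the prefactor and the exponent. Each subband has its own damping length. Its contribution is lost once the random level shift $W\sqrt{\mathcal P_\Delta}$ greatly exceeds its width. All the damping lengths are shorter than $W^{-2}$ by a power of $W$. The rate $\alpha\asymp W^2$ reported in Ref. [4] is a lower bound for every sequence, and Thue–Morse order attains it. The kind of long-range order therefore does affect the threshold length.

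We have not computed the constants or $W_0$, so these results do not contradict a numerical fit at a particular value such as $W=0.05$. The exponent $\nu$ in (6) is an explicit bound and is not claimed to be optimal. Theorem 1 reduces the determination of the optimal exponent to the growth of $\sigma_j$ in the perfect lattice.
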